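\documentclass[onecolumn,10pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Definition}{Definition}
\newtheorem{Example}{Example}
\newtheorem{Remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Asymptotically Optimal Complete Minors of Hypercubes and Cartesian Powers from Perfect-Code Pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Hadwiger number $\eta(G)$ is the largest order of a complete minor of a graph $G$. For the $n$-dimensional hypercube $Q_n$, counting edges gives $\eta(Q_n)\le\sqrt{n2^n}+1$, whereas the construction of Kotlov (European Journal of Combinatorics, 2001) has order at most $\frac32\cdot 2^{n/2}$. We close this gap by proving $\eta(Q_n)=(1+O(n^{-1/2}))\sqrt{n2^n}$. More generally, for every fixed connected graph $H$ with at least two vertices, the Cartesian power $H^n$ satisfies $\eta(H^n)=(1+o(1))\sqrt{2|E(H^n)|}$. This determines the Hadwiger numbers of high-dimensional Hamming graphs, grids and tori asymptotically. The construction distributes the parity-check columns of a perfect code over many instances of a smaller power, so that almost every edge joins its own pair of branch sets.
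\end{abstract}

\begin{IEEEkeywords}
Hadwiger number, hypercube, Cartesian power, perfect code, difference family.
\end{IEEEkeywords}

\section{Introduction}

Complete minors measure how much all-to-all interaction a sparse network can support. They are central to structural graph theory, where Hadwiger's conjecture compares their order with the chromatic number. The hypercube $Q_n$ is among the most studied sparse networks, yet even the order of magnitude of its largest complete minor has been unknown.

A $K_t$-\textit{minor} of a graph $G$ consists of $t$ pairwise disjoint nonempty vertex sets, called \textit{branch sets}, with two properties:
\begin{enumerate}
\item \textbf{Adjacency:} Any two branch sets are joined by an edge;
\item \textbf{Connectivity:} Each branch set induces a connected subgraph.
\end{enumerate}
The largest such $t$ is the \textit{Hadwiger number} $\eta(G)$. Different pairs of branch sets use different edges, so $\binom t2\le|E(G)|$ and
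\begin{equation}\label{Eqn_Edge_Bound}
\eta(G)\le\sqrt{2|E(G)|}+1 .
\end{equation}
To approach \eqref{Eqn_Edge_Bound}, almost every edge must join a pair of branch sets that no other edge joins. A typical graph does not allow this: a sparse random graph of large average degree $d$ misses the bound by a factor of about $\sqrt{\ln d}$ \cite{FKO}.

For the hypercube, \eqref{Eqn_Edge_Bound} reads $\eta(Q_n)\le\sqrt{n2^n}+1$. In \cite{Kotlov}, Kotlov constructed complete minors of order $2^{(n+1)/2}$ for odd $n$ and $3\cdot2^{(n-2)/2}$ for even $n$, and left open whether they are the largest. In \cite{CS}, Chandran and Sivadasan studied Cartesian products in general and placed $\eta(Q_n)$ between $2^{\lfloor(n-1)/2\rfloor}$ and $\sqrt{n2^n}+1$. Later, Wood \cite{Wood} gave bounds for Hamming graphs and grids that are nearly tight in fixed dimension. When the factor is fixed and the dimension $n$ grows, all these bounds leave a gap of order $\sqrt n$. The recent minor-universality theorems \cite{BKT,Hogan} embed all graphs with up to a constant times $2^n/n$ edges, and hence give smaller complete minors. If connectivity is dropped, one obtains a complete coloring problem, which was solved for $Q_n$ up to a constant factor by Ahlswede \textit{et al.} \cite{Ahlswede} and, for proper colorings, by Roichman \cite{Roichman}.

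Our approach comes from distributed storage. To repair several failed nodes, Liu, Cai, and Tang \cite{LCT} pair symbols along the edges of a binary cube. A Hamming code splits the cube into stars with one edge in each direction, so that every direction does a different job and no pair is wasted. When the number of directions does not fit a Hamming code, they supply the missing pairs from further instances, as in \cite{Ye}. We use this combination of a perfect code with several instances to pair branch sets. The parity-check columns of one long perfect code are dealt out to the directions of many instances, and each pair of syndromes is then served by exactly one direction of one instance. As a result,
\begin{equation*}
\eta(Q_n)=\bigl(1+O(n^{-1/2})\bigr)\sqrt{n2^n},
\end{equation*}
and \eqref{Eqn_Edge_Bound} is asymptotically tight for the powers of every connected graph. Table \ref{Table_Comparison} compares these results with the best earlier bounds known to us.

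\begin{table}[h]
\centering
\caption{Lower bounds on the Hadwiger number, where $H$ is a fixed connected graph with $q\ge2$ vertices and $h$ edges}\label{Table_Comparison}
\renewcommand\arraystretch{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
 & graph & lower bound & ratio to \eqref{Eqn_Edge_Bound}\\
\hline
Kotlov \cite{Kotlov} & $Q_n$ & $2^{(n+1)/2}$ or $3\cdot2^{(n-2)/2}$ & $\Theta(n^{-1/2})$\\
\hline
Chandran and Sivadasan \cite{CS} & $Q_n$ & $2^{\lfloor(n-1)/2\rfloor}$ & $\Theta(n^{-1/2})$\\
\hline
Wood \cite{Wood} & $K_q^n$, $P_q^n$ & $\Theta(q^{n/2})$ & $\Theta(n^{-1/2})$\\
\hline
Theorem \ref{Thm_Cube} & $Q_n$ & $(1-o(1))\sqrt{n2^n}$ & $1-O(n^{-1/2})$\\
\hline
Theorem \ref{Thm_Power} & $H^n$ & $(1-o(1))\sqrt{2nhq^{n-1}}$ & $1-O(\sqrt{(\ln n)/n})$\\
\hline
\end{tabular}
\end{table}

Section \ref{Sec_Pre} collects the tools we need. Section \ref{Sec_Principle} develops a general construction principle. Sections \ref{Sec_Cube} and \ref{Sec_Power} apply it to hypercubes and to arbitrary Cartesian powers, respectively, and Section \ref{Sec_Conclusion} concludes the paper.

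\section{Preliminaries}\label{Sec_Pre}

This section recalls standard facts about dominating sets, matrices and the local lemma. We use the following notation.

\begin{itemize}
\item For integers $i<j$, write $[i,j)=\{i,\dots,j-1\}$. The ring $\Z_q$ of integers modulo $q$ is identified with $[0,q)$.
\item $H$ is a connected simple graph with vertex set $\Z_q$, $q\ge2$, and with $h$ edges. The numbering of its vertices is arbitrary. An \textit{arc} is an ordered pair $(\alpha,\beta)$ of adjacent vertices, so $H$ has $2h$ arcs.
\item The Cartesian power $H^n$ has vertex set $\Z_q^n$. Two vertices are adjacent if they differ in exactly one coordinate and their entries there are adjacent in $H$. Thus $|E(H^n)|=nhq^{n-1}$ and $Q_n=K_2^n$.
\item Coordinates are numbered from $0$. The $i$-th unit vector is $\mathbf e_i$ and the all-one vector is $\mathbf 1$.
\item Asymptotic notation refers to $n\to\infty$, and the implied constants may depend on $H$.
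\end{itemize}

\subsection{Hamming code and connected dominating sets}

\begin{Definition}
A vertex set $D$ of a graph is \textbf{dominating} if every vertex outside $D$ has a neighbor in $D$. It is a \textbf{connected dominating set} if it also induces a connected subgraph. Its density is the fraction of all vertices that lie in $D$.
\end{Definition}

The Hamming code of length $2^r-1$ is perfect: the stars centered at its codewords partition $Q_{2^r-1}$. In particular, it is a dominating set of density $2^{-r}$. The next lemma is well known; see \cite{Griggs} for a sharper form of the first part.

\begin{Lemma}\label{Lem_CDS}
Let $w\ge8$.
\begin{enumerate}
\item $Q_w$ has a connected dominating set of density at most $5/w$.
\item $H^w$ has a connected dominating set of density at most $3(1+\ln(w+1))/(w+1)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
1) Choose $r$ with $w/4<2^r\le w/2$, and let $\mathcal C$ be the Hamming code of length $w'=2^r-1$. Put
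\begin{equation*}
D=(\mathcal C\times\Z_2^{w-w'})\cup(\Z_2^{w'}\times\{\mathbf 0\}).
\end{equation*}
The first part is dominating. It is a union of subcubes, each of which meets the subcube forming the second part, so $D$ is connected. The density is at most $4/w+2^{-w/2}\le5/w$.

2) The minimum degree of $H^w$ is at least $w$, so there is a dominating set of density at most $(1+\ln(w+1))/(w+1)$ \cite[Theorem 1.2.2]{AS}. If a dominating set of a connected graph has several components, then two of them are at distance at most $3$, and adding at most two vertices merges them. Repeating this at most triples the size.
\end{proof}

\subsection{Matrices with invertible differences}

\begin{Lemma}\label{Lem_Matrices}
For every $k\ge1$, there are $2^k$ matrices of size $k\times k$ over $\Z_q$ whose pairwise differences are invertible.
\end{Lemma}

\begin{proof}
Let $p$ be a prime divisor of $q$. Multiplication by the elements of $\F_{p^k}$ gives $p^k\ge2^k$ matrices over $\F_p$ with invertible differences. By the Chinese remainder theorem, for each $i\in[0,2^k)$ there is an integer matrix that reduces to the $i$-th of these modulo every such $p$. The determinant of a difference is divisible by no prime divisor of $q$, so it is a unit of $\Z_q$.
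\end{proof}

\subsection{The local lemma}

We need the following form of the Lov\'asz local lemma. It follows from the general form \cite[Lemma 5.1.1]{AS} by giving each event a weight equal to twice its probability.

\begin{Lemma}\label{Lem_LLL}
Consider finitely many events, each of probability at most $1/8$. Suppose that each event is mutually independent of all the others, except for a set of events whose probabilities sum to at most $1/4$. Then with positive probability none of the events occurs.
\end{Lemma}

\section{The construction principle for complete minors of $H^n$}\label{Sec_Principle}

In this section we build a complete minor of $H^n$ from a connected dominating set of a small power and the following analogue of the parity-check matrix of a perfect code.

\begin{Definition}\label{Def_Family}
Let $T=2hK+1$ with $K\ge1$. A \textbf{perfect $(H,T)$-family} is a list of maps $\varphi_0,\dots,\varphi_{K-1}:\Z_q\to\Z_T$ such that every nonzero element of $\Z_T$ equals $\varphi_g(\beta)-\varphi_g(\alpha)$ for exactly one choice of $g\in[0,K)$ and an arc $(\alpha,\beta)$ of $H$.
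\end{Definition}

In design theory these are known as graph difference families. Fix such a family and positive integers $w,k,m$ with
\begin{equation}\label{Eqn_n}
n=w+N,\qquad N=2qk+2m+1 .
\end{equation}
View $H^n$ as the Cartesian product of $X=H^N$ and $J=H^w$, and call the copies $X\times\{s\}$, $s\in J$, the \textit{instances}. Fix a connected dominating set $D$ of $J$. The instances with $s\in D$ are \textit{reserved}, and the others are \textit{available}. Put $L=\lceil K/(2m)\rceil$ and assume that
\begin{align}
(L+1)T&\le q^w-|D|,\label{Cond_1}\\
q\le2^k,\qquad T&\le2^m,\label{Cond_2}\\
72q^2n^2q^{2w}&\le q^k.\label{Cond_3}
\end{align}

The \textbf{\textit{construction principle}} has three steps.
\begin{itemize}
\item \textbf{\textit{Grouping:}} Split every available instance into connected sets of size $q^k$, called cells.
\item \textbf{\textit{Pairing:}} Color cells so that any two colors appear at the two ends of some edge.
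\item \textbf{\textit{Connecting:}} Join the cells of each color inside the reserved instances.
\end{itemize}

\subsection{Grouping}

According to \eqref{Eqn_n}, write a vertex of $X$ as $(a,b,c,y)$, where
\begin{equation*}
a=(a_\rho)_{\rho\in\Z_q},\quad b=(b_\rho)_{\rho\in\Z_q},\quad a_\rho,b_\rho\in\Z_q^k,\qquad c\in\Z_q,\qquad y\in\Z_q^{2m}.
\end{equation*}
Its \textit{type} is $\tau(y)=\sum_{i=0}^{2m-1}y_i\in\Z_q$. Its \textit{cell} is obtained by letting the block $a_{\tau(y)}$ range over $\Z_q^k$ while all other coordinates stay fixed. The type does not depend on $a$, so the cells partition $X$. Each cell induces a copy of $H^k$ and is therefore connected. We use this partition in every available instance.

\subsection{Pairing}

By Lemma \ref{Lem_Matrices} and \eqref{Cond_2}, there are $k\times k$ matrices $A_\tau$, $\tau\in\Z_q$, and $m\times m$ matrices $B_\nu$, $\nu\in\Z_T$, over $\Z_q$ such that the differences within each of the two lists are invertible. Define the additive maps
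\begin{align}
F_\tau(a,b)&=\bigl((A_\tau-A_\rho)a_\rho+b_\rho\bigr)_{\rho\in\Z_q}\in\Z_q^{qk},\label{Eqn_F}\\
G_\nu(x)&=x^{(0)}+B_\nu x^{(1)}\in\Z_q^m,\qquad x=(x^{(0)},x^{(1)})\in\Z_q^m\times\Z_q^m.\label{Eqn_G}
\end{align}
Note that $F_\tau$ does not depend on $a_\tau$.

\begin{Lemma}\label{Lem_Cross}
If $\tau\ne\tau'$, then $(a,b)\mapsto(F_\tau(a,b),F_{\tau'}(a,b))$ is a bijection of $\Z_q^{2qk}$. If $\nu\ne\nu'$, then $x\mapsto(G_\nu(x),G_{\nu'}(x))$ is a bijection of $\Z_q^{2m}$.
\end{Lemma}

\begin{proof}
The $\rho$-th block of $F_\tau(a,b)-F_{\tau'}(a,b)$ is $(A_\tau-A_{\tau'})a_\rho$. It determines $a_\rho$, and then \eqref{Eqn_F} determines $b_\rho$. Likewise, $G_\nu(x)-G_{\nu'}(x)=(B_\nu-B_{\nu'})x^{(1)}$ determines $x^{(1)}$, and then \eqref{Eqn_G} determines $x^{(0)}$. Hence both maps are injective.
\end{proof}

Next we deal out the family to the coordinates of $y$, using $2m$ maps at a time. Set $\varphi_g=0$ for $K\le g<2mL$, and define the \textit{syndromes}
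\begin{equation}\label{Eqn_Syndrome}
\sigma_\ell(y)=\sum_{i=0}^{2m-1}\varphi_{2m\ell+i}(y_i)\in\Z_T,\qquad \ell\in[0,L).
\end{equation}
By \eqref{Cond_1}, we can select $(L+1)T$ available instances and name them $(\ell,j)$ with $0\le\ell\le L$ and $j\in\Z_T$. Fix an arc $(\alpha_0,\beta_0)$ of $H$. A vertex $(a,b,c,y)$ of instance $(\ell,j)$ receives a \textit{class} $\omega\in\Z_T$ and a \textit{slope} $\nu\in\Z_T$ as follows.
\begin{itemize}
\item When $\ell<L$, put $\omega=\nu=j+\sigma_\ell(y)$.
\item When $\ell=L$, put $\omega=j$. Put $\nu=0$ if $y_0=\alpha_0$, and $\nu=1$ otherwise.
\end{itemize}
The \textit{color} of this vertex is
\begin{equation}\label{Eqn_Color}
\bigl(\omega,\ G_\nu(y-c\mathbf 1),\ F_{\tau(y)}(a,b)\bigr)\in\Z_T\times\Z_q^m\times\Z_q^{qk}.
\end{equation}
No entry of \eqref{Eqn_Color} depends on $a_{\tau(y)}$, so the color is constant on each cell. Instances that were not selected stay uncolored.

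\begin{Lemma}\label{Lem_Pairing}
Any two distinct elements of $\Z_T\times\Z_q^m\times\Z_q^{qk}$ are the colors of two adjacent vertices.
\end{Lemma}

\begin{proof}
Let the two elements be $(\omega,u,z)$ and $(\omega',u',z')$. We first choose an index $\ell$, a direction $i$, an arc $(\alpha,\beta)$, and slopes $\nu\ne\nu'$.
\begin{itemize}
\item Case 1. When $\omega\ne\omega'$, Definition \ref{Def_Family} gives $g\in[0,K)$ and an arc $(\alpha,\beta)$ with
\begin{equation}\label{Eqn_Difference}
\varphi_g(\beta)-\varphi_g(\alpha)=\omega'-\omega .
\end{equation}
Write $g=2m\ell+i$ with $\ell\in[0,L)$ and $i\in[0,2m)$, and take $(\nu,\nu')=(\omega,\omega')$.
\item Case 2. When $\omega=\omega'$, take $\ell=L$, $i=0$, $(\alpha,\beta)=(\alpha_0,\beta_0)$, and $(\nu,\nu')=(0,1)$.
\end{itemize}
In both cases $\delta=\beta-\alpha$ is a nonzero element of $\Z_q$. By Lemma \ref{Lem_Cross}, there is $x\in\Z_q^{2m}$ with
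\begin{equation*}
G_\nu(x)=u,\qquad G_{\nu'}(x)=u'-G_{\nu'}(\delta\mathbf e_i).
\end{equation*}
Put
\begin{equation*}
c=\alpha-x_i,\qquad y=x+c\mathbf 1,\qquad y'=y+\delta\mathbf e_i .
\end{equation*}
Then $y_i=\alpha$, $y'_i=\beta$, and
\begin{equation}\label{Eqn_u}
G_\nu(y-c\mathbf 1)=u,\qquad G_{\nu'}(y'-c\mathbf 1)=u'.
\end{equation}
Since $\tau(y')=\tau(y)+\delta\ne\tau(y)$, Lemma \ref{Lem_Cross} also gives $(a,b)$ with
\begin{equation}\label{Eqn_z}
F_{\tau(y)}(a,b)=z,\qquad F_{\tau(y')}(a,b)=z'.
\end{equation}
The vertices $v=(a,b,c,y)$ and $v'=(a,b,c,y')$ are adjacent in $X$, because they differ only in the coordinate $y_i$ and $(\alpha,\beta)$ is an arc. It remains to choose the instance.

In Case 1, take instance $(\ell,j)$ with $j=\omega-\sigma_\ell(y)$. There $v$ has class and slope $\omega$. By \eqref{Eqn_Syndrome} and \eqref{Eqn_Difference}, $v'$ has class and slope
\begin{equation*}
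j+\sigma_\ell(y')=\omega+\varphi_g(\beta)-\varphi_g(\alpha)=\omega'.
\end{equation*}
In Case 2, take instance $(L,\omega)$. There both vertices have class $\omega$, and their slopes are $0$ and $1$, because $y_0=\alpha_0$ and $y_0'=\beta_0$. In either case, \eqref{Eqn_u} and \eqref{Eqn_z} show that $v$ and $v'$ have the required colors.
\end{proof}

\begin{Remark}
The translations of $\Z_q$ need not be automorphisms of $H$, so a prescribed step $x\mapsto x+\delta\mathbf e_i$ need not be an edge. The single coordinate $c$ removes this obstacle. Adding the same element to $c$ and to all coordinates of $y$ leaves $y-c\mathbf 1$ unchanged and moves $y_i$ to any desired vertex of $H$.
\end{Remark}

\subsection{Connecting}

Since the cells are large, few connections are needed, and any coloring of the cells can be made connected.

\begin{Lemma}\label{Lem_Connecting}
Let some cells of the available instances be colored arbitrarily. Under \eqref{Cond_3}, there are pairwise disjoint connected vertex sets of $H^n$, one for each color used, such that each set contains all the cells of its color.
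\end{Lemma}

\begin{proof}
Write $P=q^k$ for the size of a cell, $|X|=q^N$ and $|J|=q^w$. For each color, list its cells in some order and call every two consecutive cells a \textit{request}. A cell belongs to at most two requests, and there are at most $|J||X|/P$ requests. It suffices to find pairwise disjoint connected sets $W_R\subseteq X\times D$, one for each request $R$, such that $W_R$ has an edge to both cells of $R$. Indeed, the cells of a color together with the sets $W_R$ of its requests then form the desired set.

\textit{Routes.} Fix a path in $H$ between every ordered pair of vertices. For $x,x^*\in X$, let $\pi(x,x^*)$ be the path in $X$ that changes the coordinates $0,1,\dots,N-1$ in turn from those of $x$ to those of $x^*$ along these fixed paths. It has at most $qN$ vertices. If $v\in\pi(x,x^*)$, then for some $i\in[0,N)$ the vertex $v$ agrees with $x^*$ in the coordinates below $i$ and with $x$ in the coordinates above $i$. Consequently, for a fixed $v$ and a uniformly random $x^*$,
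\begin{equation}\label{Eqn_Valiant}
\sum_{x\in X}\Pr[v\in\pi(x,x^*)]\le\sum_{i=0}^{N-1}q^{i+1}q^{-i}=qN .
\end{equation}

For each $s\in J\setminus D$, fix a neighbor $d(s)\in D$. Let $R$ be a request with cells $S\times\{s\}$ and $S'\times\{s'\}$, and fix a path $\Gamma_R$ from $d(s)$ to $d(s')$ inside $D$. Choose $x\in S$, $x'\in S'$ and $x^*\in X$ uniformly and independently, with independent choices for different requests. Define
\begin{equation}\label{Eqn_Route}
W_R=\bigl(\pi(x,x^*)\times\{d(s)\}\bigr)\cup\bigl(\{x^*\}\times\Gamma_R\bigr)\cup\bigl(\pi(x',x^*)\times\{d(s')\}\bigr).
\end{equation}
This set is connected and has an edge to both $(x,s)$ and $(x',s')$. Moreover,
\begin{equation}\label{Eqn_Length}
|W_R|\le2qN+|J|\le3qN|J| .
\end{equation}

\textit{Load.} Fix $\xi=(v,d)\in X\times D$. The middle part of \eqref{Eqn_Route} contains $\xi$ only if $x^*=v$, which has probability $1/|X|$. Summed over all requests, the middle parts contribute at most $|J|/P$. The outer part that starts from a cell $S\times\{s\}$ contains $\xi$ with probability at most $P^{-1}\sum_{x\in S}\Pr[v\in\pi(x,x^*)]$. The cells of an instance partition $X$, and each belongs to at most two requests. By \eqref{Eqn_Valiant}, the outer parts therefore contribute at most $2qN/P$ per instance. Altogether,
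\begin{equation}\label{Eqn_Load}
\sum_R\Pr[\xi\in W_R]\le\frac{|J|+2qN|J|}{P}\le\frac{3qN|J|}{P}.
\end{equation}

\textit{Disjointness.} For distinct requests $R,R'$, let $\mathcal E_{R,R'}$ be the event that $W_R$ meets $W_{R'}$. By independence, \eqref{Eqn_Length}, \eqref{Eqn_Load} and \eqref{Cond_3}, every $R$ satisfies
\begin{equation*}
\sum_{R'\ne R}\Pr[\mathcal E_{R,R'}]\le\sum_{\xi}\Pr[\xi\in W_R]\sum_{R'\ne R}\Pr[\xi\in W_{R'}]\le\frac{9q^2N^2|J|^2}{P}\le\frac18 .
\end{equation*}
The event $\mathcal E_{R,R'}$ is mutually independent of all the events that involve neither $R$ nor $R'$, and the remaining events have total probability at most $1/4$. By Lemma \ref{Lem_LLL}, some outcome makes all the sets $W_R$ pairwise disjoint.
\end{proof}

\subsection{The order of the minor}

By Lemma \ref{Lem_Pairing}, all $Tq^{m+qk}$ colors in \eqref{Eqn_Color} occur, and any two of them are joined by an edge. The sets given by Lemma \ref{Lem_Connecting} are thus the branch sets of a complete minor. We have proved the following theorem.

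\begin{Theorem}\label{Thm_Principle}
Suppose that a perfect $(H,T)$-family exists, that $D$ is a connected dominating set of $H^w$, and that \eqref{Eqn_n}--\eqref{Cond_3} hold. Then $\eta(H^n)\ge Tq^{m+qk}$.
\end{Theorem}

Both applications use the same choice of parameters. Given an integer $w_0=w_0(n)$ with $\sqrt n\le w_0=o(n)$, let
\begin{equation}\label{Eqn_Parameters}
w\in\{w_0,w_0+1\},\qquad k=3w,\qquad m=\frac{n-1-(6q+1)w}{2},
\end{equation}
where $w$ is chosen so that $m$ is an integer. This is possible because $6q+1$ is odd. Then \eqref{Eqn_n} holds and $2m=n-O(w)$. If $D$ has density $\theta$, put
\begin{equation}\label{Eqn_T0}
T_0=\sqrt{4hm(1-\theta)q^w}-4hm .
\end{equation}

\begin{Lemma}\label{Lem_Count}
Let $0\le\theta,\varepsilon\le1/2$, and suppose that a perfect $(H,T)$-family exists for some $T$ with $(1-\varepsilon)T_0\le T\le T_0$. Then, for all sufficiently large $n$,
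\begin{equation*}
\eta(H^n)\ge\bigl(1-O(\theta+\varepsilon+w/n)\bigr)\sqrt{2nhq^{n-1}} .
\end{equation*}
\end{Lemma}

\begin{proof}
Since $L+1\le T/(4hm)+2$ and $T\le T_0$,
\begin{equation*}
(L+1)T\le\frac{T^2+8hmT}{4hm}\le\frac{(T+4hm)^2}{4hm}\le(1-\theta)q^w,
\end{equation*}
which is \eqref{Cond_1}. Condition \eqref{Cond_2} holds for large $n$, because $k\to\infty$ and $\log_2T=O(w)=o(m)$. Condition \eqref{Cond_3} says that $q^w\ge72q^2n^2$, and this holds for large $n$ because $w\ge\sqrt n$.

The subtracted term in \eqref{Eqn_T0} is an $O(\sqrt{nq^{-w}})=O(w/n)$ fraction of the first term. Together with $2m=n-O(w)$, this gives
\begin{equation*}
T^2\ge\bigl(1-O(\theta+\varepsilon+w/n)\bigr)\,2nhq^w .
\end{equation*}
Finally, $2(m+qk)=n-w-1$ by \eqref{Eqn_n}. Hence Theorem \ref{Thm_Principle} yields $\eta(H^n)^2\ge T^2q^{n-w-1}$, and the claim follows.
\end{proof}

Several ingredients of the principle have earlier origins. Branch sets made of crossing rows and columns are the basis of the product constructions in \cite{CS}, and Wood \cite{Wood} obtained minors of products from complete colorings. Routing through a random intermediate vertex is due to Valiant and Brebner \cite{VB}, and the local lemma is a standard way to separate such routes. The gain over the earlier constructions comes from \eqref{Eqn_Syndrome}, which gives almost all of the $n$ directions different pairs of branch sets to serve.

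\section{Asymptotically optimal complete minors of hypercubes}\label{Sec_Cube}

In this section $H=K_2$, so that $q=2$ and $h=1$.

\textbf{\textit{Pairing:}} For any odd $T=2K+1\ge3$, define
\begin{equation}\label{Eqn_Lee}
\varphi_g(0)=0,\qquad\varphi_g(1)=g+1,\qquad g\in[0,K).
\end{equation}
The two arcs of $K_2$ give the differences $\pm1,\dots,\pm K$, which are the nonzero elements of $\Z_T$. Hence \eqref{Eqn_Lee} is a perfect $(K_2,T)$-family. The numbers $1,\dots,K$ are the parity-check columns of the perfect single-error-correcting Lee code of Golomb and Welch \cite{GW}.

\textbf{\textit{Connecting:}} Take $w_0=\lceil\sqrt n\rceil$ in \eqref{Eqn_Parameters}, and let $D$ be the set built from the Hamming code in the first part of Lemma \ref{Lem_CDS}. Its density is $\theta=O(n^{-1/2})$.

Let $T$ be the largest odd integer not exceeding $T_0$. Since $T_0$ grows faster than any power of $n$, Lemma \ref{Lem_Count} applies with $\varepsilon=2/T_0=O(n^{-1/2})$. Combining it with \eqref{Eqn_Edge_Bound}, we obtain our first main result.

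\begin{Theorem}\label{Thm_Cube}
The Hadwiger number of the hypercube satisfies
\begin{equation*}
\bigl(1-O(n^{-1/2})\bigr)\sqrt{n2^n}\le\eta(Q_n)\le\sqrt{n2^n}+1 .
\end{equation*}
\end{Theorem}

\begin{Remark}
The lower bound exceeds that of \cite{Kotlov} by a factor of at least $(2/3-o(1))\sqrt n$. It also determines asymptotically the largest number of parts in a partition of the cube into sets at mutual distance one, the quantity studied in \cite{Ahlswede}. Indeed, the branch sets extend to such a partition, and the edge count \eqref{Eqn_Edge_Bound} applies to every such partition.
\end{Remark}

\begin{Example}
We illustrate the pairing step with $m=6$ and $T=49$. Then $K=24$, $L=2$, and
\begin{equation*}
\sigma_0(y)=y_0+2y_1+\dots+12y_{11},\qquad\sigma_1(y)=13y_0+14y_1+\dots+24y_{11}\pmod{49}.
\end{equation*}
The instances with $\ell<2$ offer $2\cdot49\cdot12=1176$ combinations of an instance and a direction, and there are exactly $\binom{49}{2}=1176$ pairs of classes. Take the classes $\omega=3$ and $\omega'=35$. Since $35-3\equiv-17\pmod{49}$, this pair is served by changing $y_4$ from $1$ to $0$ in the instances $(1,j)$. For each $y$ with $y_4=1$, exactly one $j$ gives the class $3$. Thus there are $2^{N-1}=2^{4k+12}$ such edges. Each class has $2^{2k+6}$ colors, so by Lemma \ref{Lem_Pairing} these edges join every color of class $3$ to every color of class $35$ exactly once.
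\end{Example}

\section{Asymptotically optimal complete minors of arbitrary Cartesian powers}\label{Sec_Power}

Now let $H$ be any connected graph with $h\ge2$ edges. The only missing ingredient is a perfect family. We obtain it from the following theorem of Wilson.

\begin{Lemma}[\cite{Wilson}]\label{Lem_Wilson}
Fix $q,h\ge2$. The following holds for every sufficiently large prime $T\equiv1\pmod h$. Let $C$ be the subgroup of index $h$ in $\F_T^*$, and prescribe a coset $C_{\alpha\beta}$ of $C$ for each pair $0\le\alpha<\beta<q$. Then there is a map $\varphi:[0,q)\to\F_T$ with $\varphi(\beta)-\varphi(\alpha)\in C_{\alpha\beta}$ for all these pairs.
\end{Lemma}

The deduction below is the standard cyclotomic construction of difference families.

\begin{Lemma}\label{Lem_Family}
A perfect $(H,T)$-family exists for every sufficiently large prime $T\equiv1\pmod{2h}$.
\end{Lemma}

\begin{proof}
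The subgroup $C$ has even order $(T-1)/h=2K$, so $-1\in C$. Prescribe the $h$ distinct cosets of $C$ for the $h$ edges of $H$, and arbitrary cosets for the other pairs. Let $\varphi$ be given by Lemma \ref{Lem_Wilson}. Write $C=\{\pm\gamma_0,\dots,\pm\gamma_{K-1}\}$ and put $\varphi_g=\gamma_g\varphi$. For an edge $\{\alpha,\beta\}$ with $\alpha<\beta$, its two arcs give the differences $\pm\gamma_g(\varphi(\beta)-\varphi(\alpha))$, $g\in[0,K)$. These run once through $C_{\alpha\beta}$, and the cosets of the edges partition $\F_T^*$.
\end{proof}

\textbf{\textit{Connecting:}} Take $w_0=\lceil\sqrt{n\ln n}\rceil$ in \eqref{Eqn_Parameters}, and take $D$ from the second part of Lemma \ref{Lem_CDS}. Then $\theta$ and $w/n$ are both $O(\sqrt{(\ln n)/n})$.

\textbf{\textit{Pairing:}} By the prime number theorem for arithmetic progressions with its classical error term \cite[Chapter 20]{Davenport}, for all large $x$ the interval $[(1-(\ln x)^{-2})x,\,x]$ contains a prime congruent to $1$ modulo $2h$. Apply this with $x=T_0$ to choose $T$, and use the family of Lemma \ref{Lem_Family}.

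Since $\ln T_0=\Theta(w)$, Lemma \ref{Lem_Count} applies with $\varepsilon=O(w^{-2})$. Together with \eqref{Eqn_Edge_Bound}, and with Theorem \ref{Thm_Cube} for $h=1$, this proves our second main result.

\begin{Theorem}\label{Thm_Power}
For every fixed connected graph $H$ with $q\ge2$ vertices and $h$ edges,
\begin{equation*}
\Bigl(1-O\bigl(\sqrt{(\ln n)/n}\bigr)\Bigr)\sqrt{2nhq^{n-1}}\le\eta(H^n)\le\sqrt{2nhq^{n-1}}+1 .
\end{equation*}
In particular, $\eta(H^n)=(1+o(1))\sqrt{2|E(H^n)|}$.
\end{Theorem}

\begin{Remark}
For fixed $q$, Theorem \ref{Thm_Power} improves the bounds of \cite{CS,Wood} for Hamming graphs and grids by a factor of order $\sqrt n$. It requires neither that $q$ be a prime power nor that $H$ be regular or bipartite. The asymptotic value depends on $H$ only through its numbers of vertices and edges.
\end{Remark}

\begin{Example}
For fixed $q\ge3$ and $n\to\infty$, the Hamming graph, the grid and the torus satisfy
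\begin{equation*}
\eta(K_q^n)\sim\sqrt{n(q-1)q^n},\qquad\eta(P_q^n)\sim\sqrt{2n(q-1)q^{n-1}},\qquad\eta(C_q^n)\sim\sqrt{2nq^n}.
\end{equation*}
For the path $P_3$ with edges $\{0,1\}$ and $\{1,2\}$, a perfect family can be written down directly. With $T=4K+1$, let $\varphi_g$ take the values $2g+1$, $0$, $2g+2$ at the vertices $0,1,2$. The arcs then give the differences $\pm1,\dots,\pm2K$.
\end{Example}

\section{Conclusion}\label{Sec_Conclusion}

We determined the Hadwiger number of the hypercube asymptotically, and showed that the edge bound is asymptotically tight for the Cartesian powers of every connected graph. The adjacencies come from a perfect code spread over many instances, and the connections use only a vanishing fraction of the instances.

The results are asymptotic in $n$ with $H$ fixed, so they do not give exact values or cover a large factor in bounded dimension. We also do not know the true order of $\sqrt{n2^n}-\eta(Q_n)$, for which Theorem \ref{Thm_Cube} gives the upper bound $O(2^{n/2})$.

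\end{document}
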